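\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\End{\mathrm{End}}
\def\ZZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\fg{\mathfrak{g}}
\def\sE{\mathsf{E}}

\title{Jucys-Murphy algebras and double centralizers for\\
affine Temperley-Lieb algebras and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an arbitrary commutative ring, we show that the Jucys-Murphy elements of the affine
Temperley-Lieb algebra, together with the loop around the pole, generate a maximal commutative
subalgebra $J_k$, and we give a presentation of $J_k$. We find a basis of the center $Z_k$ and prove
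that the whole affine Temperley-Lieb algebra is $\End_{Z_k}(J_k)$. We also prove a higher rank version
for the degenerate affine Hecke algebra in every characteristic. It recovers the characters of all
irreducible modular representations of the symmetric group from one explicit commutative algebra,
viewed as a module for the symmetric polynomials.
\end{abstract}

\section{Introduction}

In characteristic $0$ the Jucys-Murphy elements generate a maximal commutative subalgebra of the
group algebra of the symmetric group, and the representation theory can be rebuilt from their
spectrum \cite{OV}. In positive characteristic, or for a Hecke algebra at a root of unity, the
eigenvalues collide and the elements stop being diagonalizable. Their symmetric polynomials still
give the center \cite{FG} and their eigenvalues still control the branching rules \cite{K}, but the
spectrum no longer gives the dimensions of the simple modules.

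Halverson, Mazzocco and Ram \cite{HMR} studied this commuting family in the affine Temperley-Lieb
algebra $T_k^a$. They expanded it in diagrams, found its generic eigenvalues, and proposed it as a
tool for modular representation theory. We show that no information is lost in the modular case if
one keeps the algebra which the family generates, and not only its spectrum. Let $R$ be any
commutative ring, let $F\in T_k^a$ be the loop around the pole, and let $E_j$ be the $j$th elementary
symmetric polynomial in the Jucys-Murphy elements $X_1,\ldots,X_k$. Our main result,
Theorem \ref{main}, is that $F$ and the $X_i$ generate the algebra
$$J_k=R[F][X_1,\ldots,X_k]\Big/\Big(X_i^2-\big(F+(q^2-1)(X_1+\cdots+X_{i-1})\big)X_i+q^{2(i-1)}\Big)_{1\le i\le k},$$
that $J_k$ is its own centralizer, that the center $Z_k$ is free over $R[F]$ with basis
$E_0,\ldots,E_k$, and that
$$T_k^a\cong \End_{Z_k}(J_k).$$
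There is no condition on the unit $q$ or on the characteristic.

In Section 2 we construct $J_k$ in every rank $N$; the Temperley-Lieb case is $N=2$ and is treated in
Section 3. In Section 4 we prove the double centralizer theorem in every rank for the degenerate
affine Hecke algebra over any field, and for some further values of $q$. In Section 5 we deduce that
the characters of the simple modules, for $T_k^a$ and for the symmetric group $S_k$, are the
multiplicities of the indecomposable $Z_k$-summands of the local factors of $J_k$.

The shape of the theorem comes from Soergel's Struktursatz \cite{So} and from Ginzburg \cite{Gi}.
The algebra $J_k$ is modelled on the equivariant K-theory or cohomology of a convolution variety in the
affine Grassmannian, as in \cite{BF,CK}, although we use no geometry of that kind. For the degenerate
affine Hecke algebra in characteristic $0$ the double centralizer property is a case of the higher
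Schur-Weyl duality of Brundan and Kleshchev \cite{BK}. Section 4 follows their reduction to Vust's
theorem and the proof of that theorem in \cite{KP}, with Donkin's results as the modular input.
Section 3 uses the blob calculus of Martin and Saleur \cite{MS}; a graded classical version of its
tensor representation appears in \cite{HRW}. Jucys-Murphy elements for boundary Temperley-Lieb
algebras were diagonalized at generic parameters in \cite{dGN}, and the central loops in $T_k^a$ were
studied in \cite{BG}.

These results fall short of solving the decomposition number problem. They give no closed formula, and
the numbers in Section 5 already have a description by $p$-Kazhdan-Lusztig theory \cite{RW}. For
$N\ge3$ we prove the double centralizer theorem only for the values of $q$ in Theorem \ref{allN}.

\section{The Jucys-Murphy algebra}

\subsection{The polynomial representation}

Let $S$ be a commutative ring, let $q\in S^\times$ and let $\hbar\in S$. Let $\tilde H_k$ be the
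algebra generated by commuting elements $X_1,\ldots,X_k$ and by $T_1,\ldots,T_{k-1}$, with the braid
relations, $T_iX_j=X_jT_i$ for $j\ne i,i+1$, and
\begin{equation}\label{Hecke}
T_i^2=(q-q^{-1})T_i+1,\qquad X_{i+1}=T_iX_iT_i+q^{-1}\hbar\, T_i.
\end{equation}
For $\hbar=0$ this is the polynomial part of the affine Hecke algebra, and for $q=\hbar=1$ it is the
degenerate affine Hecke algebra. It is spanned by the elements $X^uT_w$, $u\in\ZZ_{\ge0}^k$,
$w\in S_k$. It acts on $S[X]=S[X_1,\ldots,X_k]$, with the $X_i$ acting by multiplication and
\begin{equation}\label{DL}
T_i=q+q^{-1}(X_{i+1}-q^2X_i-\hbar)\,\partial_i,\qquad\hbox{where}\quad
\partial_if=\frac{f-s_if}{X_i-X_{i+1}}.
\end{equation}

\subsection{The algebra $J_k$}

Fix a monic polynomial $P(x)\in S[x]$ of degree $N\ge1$. Expanding in powers of $x^{-1}$, put
$$P_i(x)=\hbox{the polynomial part of }\ P(x)\prod_{l=1}^i\frac{x-q^2X_l-\hbar}{x-X_l},
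\qquad r_i=P_{i-1}(X_i).$$
Then $P_i$ is monic of degree $N$, its coefficients are symmetric in $X_1,\ldots,X_i$, and
\begin{equation}\label{recP}
P_i(x)=r_i+(x-q^2X_i-\hbar)\,\frac{P_{i-1}(x)-r_i}{x-X_i}.
\end{equation}
The \emph{Jucys-Murphy algebra} is
$$J_k=S[X]/(r_1,\ldots,r_k).$$
Since $r_i\in S[X_1,\ldots,X_i]$ is monic of degree $N$ in $X_i$, the monomials $X^u$ with
$0\le u_i<N$ form an $S$-basis of $J_k$.

\begin{lemma}
The action \eqref{DL} descends to $J_k$.
\end{lemma}
\begin{proof}
Setting $x=X_{i+1}$ in \eqref{recP} gives
$$r_{i+1}=r_i+(X_{i+1}-q^2X_i-\hbar)\,\partial_ir_i=qT_i^{-1}r_i.$$
So $T_i$ preserves the span of $r_i$ and $r_{i+1}$. Every other $r_j$ is symmetric in $X_i,X_{i+1}$, and
so $T_ir_j=qr_j$. Since $\tilde H_k$ is spanned by the $X^uT_w$, the ideal $(r_1,\ldots,r_k)$ is a
submodule.
\end{proof}

Let $B_k\subseteq\End_S(J_k)$ be the image of $\tilde H_k$. It contains $J_k$, as multiplication
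operators. Let $Z_k\subseteq J_k$ be the image of the symmetric polynomials. These commute with the
operators \eqref{DL}, so that
\begin{equation}\label{easy}
B_k\subseteq \End_{Z_k}(J_k).
\end{equation}

\subsection{The center}

\begin{prop}\label{center}
The subalgebra $J_k$ is its own centralizer in $B_k$. The center of $B_k$ is $Z_k$, and it has as an
$S$-basis the monomial symmetric polynomials $m_\kappa(X)$, where $\kappa$ runs over the partitions with
at most $k$ parts, all less than $N$.
\end{prop}
\begin{proof}
An operator on $J_k$ which commutes with $J_k$ is multiplication by its value $f$ at $1$. This proves
the first statement. If the operator is central then $T_if=fT_i1=qf$.

Represent $f$ by a polynomial of degree $<N$ in each variable. The space of such polynomials is stable
under \eqref{DL} and maps isomorphically to $J_k$. Hence
$(X_{i+1}-q^2X_i-\hbar)\,\partial_if=0$ in $S[X]$. The first factor is monic in $X_{i+1}$, so
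$\partial_if=0$ for all $i$, and $f$ is a combination of the stated $m_\kappa$. These are linearly
independent, and by \eqref{easy} all of $Z_k$ is central.
\end{proof}

\subsection{Top degree terms}

Grade the $S$-module $J_k$ by giving the basis element $X^u$ degree $|u|=\sum u_i$. This also grades
$\End_S(J_k)$. Write $\bar J_k,\bar B_k,\bar Z_k$ for the algebras with $P=x^N$ and $\hbar=0$, and
identify $\bar J_k$ with $J_k$ through the monomial bases. Each $r_i$ has total degree $N$, and its part
of degree $N$ is the corresponding relation of $\bar J_k$. It follows that $X^uT_w$ acts on $J_k$ with
degree at most $|u|$, and that its part of degree $|u|$ is the operator $X^uT_w$ on $\bar J_k$. In
particular,
\begin{equation}\label{symbol}
\hbox{if $g$ commutes with $Z_k$, then the top degree part $\bar g$ of $g$ commutes with $\bar Z_k$.}
\end{equation}

\begin{lemma}\label{graded}
If $\bar B_k=\End_{\bar Z_k}(\bar J_k)$ then $B_k=\End_{Z_k}(J_k)$.
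\end{lemma}
\begin{proof}
Let $g\ne0$ commute with $Z_k$ and have top degree $d$. By \eqref{symbol}, $\bar g$ is a combination of
operators $X^uT_w$ with $|u|=d$. Subtracting the same combination from $g$ lowers its degree. The
degrees are bounded below, so this process ends.
\end{proof}

\section{The affine Temperley-Lieb algebra}

\subsection{Tangles with a pole}

Let $R$ be a commutative ring, let $A\in R^\times$ and put $q=-A^2$. Let $\cS(k,l)$ be the Kauffman
bracket skein module of framed tangles in a solid cylinder with a vertical pole removed, having $k$
endpoints on the floor and $l$ on the ceiling, in a row to the right of the pole. A contractible loop
has the value $q+q^{-1}$. Stacking makes $\cS$ a category, and Temperley-Lieb diagrams can be placed to
the right of any tangle. We write this operation as $\otimes$, and we write $\cup$ and $\cap$ for the
cup and the cap.

The skein module of a thickened surface has a basis of crossingless diagrams without contractible
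loops \cite{Pr}. We apply this in two ways. Projecting radially identifies $\cS(k,k)$ with the
\emph{affine Temperley-Lieb algebra} $T_k^a$, the diagram algebra generated by
$e_1,\ldots,e_{k-1}$ and the rotations $\tau^{\pm1}$ \cite{GL,HMR}. Alternatively, we may slide the
endpoints to the outer wall and project vertically, which gives diagrams in a punctured disc. Let $F$
be a small loop around the pole. It is central. A crossingless matching of $2m$ points cuts the disc
into $m+1$ regions, any of which may contain the puncture, so that
\begin{equation}\label{rank}
\cS(0,2m)\ \hbox{ is a free $R[F]$-module of rank }\ \binom{2m}{m}.
\end{equation}

In $\cS(1,1)=R[\tau^{\pm1}]$ we have $F=A\tau+A^{-1}\tau^{-1}$, for a suitable direction of $\tau$. Put
$X=A^{-1}\tau^{-1}\in\cS(1,1)$. Then
\begin{equation}\label{blob}
X^2=FX-1\qquad\hbox{and}\qquad \cap\,(X\otimes1)\,\cup=qF.
\end{equation}
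To check the second relation, work over $\ZZ[A^{\pm1}]$. Closing $\tau^{\pm1}$ on the right gives the
loop $F$ with some framing, that is $(-A^3)^{m_\pm}F$. Closing the identity
$F=A\tau+A^{-1}\tau^{-1}$ gives $A(-A^3)^{m_+}+A^{-1}(-A^3)^{m_-}=-A^2-A^{-2}$, which forces
$m_\pm=\mp1$.

In $T_k^a$ put
$$T_i=q-e_i,\qquad X_1=X\otimes1^{\otimes(k-1)},\qquad X_{i+1}=T_iX_iT_i.$$
Up to unit scalars the $X_i$ are the Jucys-Murphy elements $X^{\varepsilon_i}$ of \cite{HMR}. The
rotation is a unit multiple of a product of crossings and $X_1^{\pm1}$. So $X_1$ and the $e_i$ generate
$T_k^a$ over $R[F]$.

Define $\omega_j\in\cS(0,2j)$ by $\omega_0=1$, $\omega_1=(X\otimes1)\,\cup$ and
$\omega_{j+1}=(\omega_1\otimes1^{\otimes 2j})\,\omega_j$.

\begin{lemma}\label{basis}
Over $R[F]$, the category $\cS$ is obtained from the Temperley-Lieb category by adjoining the
endomorphism $X$ of the first strand, subject to \eqref{blob}. The elements $d\,\omega_j$, where
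$0\le j\le m$ and $d$ is a Temperley-Lieb diagram from $2j$ points to $2m$ points with no caps, form
an $R[F]$-basis of $\cS(0,2m)$.
\end{lemma}
\begin{proof}
Let $\cB$ be the category with this presentation, in which $X\otimes1$ commutes with diagrams on the
other strands. The functor $\cB\to\cS$ is full, since every tangle is a product of cups, caps, crossings
and turns of the first strand around the pole.

In $\cB$ we have $X=(1\otimes\cap)(\omega_1\otimes1)$ and
$(\omega_1\otimes1)\,d\,\omega_j=(1^{\otimes2}\otimes d)\,\omega_{j+1}$. So the elements $d\,\omega_j$,
with $d$ an arbitrary diagram, span $\cB(0,2m)$. A cap on top of $\omega_j$ either closes one factor
$\omega_1$, which gives the scalar $qF$, or joins two consecutive factors, which gives
$(X^2\otimes1)\,\cup=F\omega_1-\cup$. Either way $j$ decreases. So the diagrams $d$ without caps suffice.
Their number is
$$\sum_{j=0}^m\left(\binom{2m}{m-j}-\binom{2m}{m-j-1}\right)=\binom{2m}{m},$$
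and by \eqref{rank} the map $\cB(0,2m)\to\cS(0,2m)$ is an isomorphism. Bending strands around to the
right identifies all other morphism spaces with these.
\end{proof}

\subsection{The action on $J_k$}

For the rest of this section $S$ is any commutative $R[F]$-algebra, and
$$\hbar=0,\qquad P(x)=x^2-Fx+1.$$
Modulo $r_i$, formula \eqref{recP} multiplies the root $X_i$ of $P_{i-1}$ by $q^2$ and keeps the other
root. So the relations of $J_k$ may be written
\begin{equation}\label{quad}
X_i^2-F_{i-1}X_i+q^{2(i-1)}=0,\qquad\hbox{where}\quad F_i=F+(q^2-1)(X_1+\cdots+X_i).
\end{equation}
Let $V=Sv_0\oplus Sv_1$, and identify $V^{\otimes k}$ with $J_k$ by
$$v_{u_1}\otimes\cdots\otimes v_{u_k}=\prod_{i=1}^k\big((-q)^{1-i}X_i\big)^{u_i}.$$
We often omit $\otimes$ between the $v$'s. Put
\begin{gather*}
\cup=q\,v_1v_0+v_0v_1,\qquad \cap(v_1v_0)=1,\quad \cap(v_0v_1)=q^{-1},\quad
\cap(v_0v_0)=\cap(v_1v_1)=0,\\
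Xv_0=v_1,\qquad Xv_1=Fv_1-v_0.
\end{gather*}
These maps satisfy the zigzag relations, $\cap\,\cup=q+q^{-1}$, and \eqref{blob}. By Lemma \ref{basis}
they define a functor $\Phi$ on $\cS$. Comparison with \eqref{DL} shows that $\Phi(e_i)=q-T_i$ and that
$\Phi(X_1)$ is multiplication by $X_1$. Thus $\Phi$ induces a surjection
\begin{equation}\label{Phi}
\Phi\colon S\otimes_{R[F]}T_k^a\longrightarrow B_k,
\end{equation}
which sends each Jucys-Murphy element $X_i$ to multiplication by $X_i$.

Order the words $u\in\{0,1\}^l$ first by their number of $1$'s. Among words with the same number of
$1$'s, put $u>u'$ if $u$ has a $0$ in the last position where they differ. The \emph{leading word} of a
nonzero vector in $V^{\otimes l}$ is the largest word in its support. A word is a \emph{ballot word} if
each of its prefixes has at least as many $1$'s as $0$'s.

\begin{lemma}\label{leading}
The leading words of the vectors $\Phi(d\,\omega_j)$, for the basis of Lemma \ref{basis}, are the ballot
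words of length $2m$, each occurring once. The leading coefficients are powers of $q$.
\end{lemma}
\begin{proof}
The top degree part of $\Phi(\omega_j)$ is $v_1^{\otimes2j}$. So the leading word of $\Phi(d\,\omega_j)$
has $1$ on each through strand of $d$, $1$ at the left end of each cup and $0$ at its right end. Each cup
contributes $q$ to the coefficient. Matching each $0$ with the nearest unmatched $1$ on its left
recovers $d$, and this matching is possible exactly for ballot words.
\end{proof}

\subsection{The double centralizer}

Let $E_j$ be the $j$th elementary symmetric polynomial in the $X_i$, and write
$(j)=1+q^2+\cdots+q^{2(j-1)}$. We first compute the action of $E_j$ on the graded algebra
$\bar J_k$. Use primes for the elementary symmetric polynomials in $X_1,\ldots,X_{k-1}$, so that
$E_j=E_j'+X_kE_{j-1}'$. In $\bar J_k$ we have $X_k^2=(q^2-1)E_1'X_k$. Hence, by induction on $k$,
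\begin{equation}\label{divided}
E_1E_{j-1}=E_1'E_{j-1}'+X_k\big(E_{j-1}'+q^2E_1'E_{j-2}'\big)=(j)\,E_j\qquad\hbox{in }\bar J_k,
\end{equation}
and therefore $E_jX_k=\big(E_j'+(q^2-1)E_1'E_{j-1}'\big)X_k=q^{2j}E_j'X_k$.

Put $t=-q$, and let $\sE_j$ be the operator $t^{-j(k-1)}E_j$ on $\bar J_k=V^{\otimes k}$. So $\sE_0=1$,
and $\sE_j=0$ on $V^{\otimes0}$ for $j>0$. The formulas above become
\begin{equation}\label{coprod}
\sE_j(f\otimes v_0)=t^{-j}\,\sE_jf\otimes v_0+t^{1-j}\,\sE_{j-1}f\otimes v_1,\qquad
\sE_j(f\otimes v_1)=t^{j}\,\sE_jf\otimes v_1.
\end{equation}

\begin{lemma}\label{ballot}
If $f\in V^{\otimes l}$ is nonzero and homogeneous, and $\sE_jf=0$ for all $j\ge1$, then the leading
word of $f$ is a ballot word.
\end{lemma}
\begin{proof}
We first claim that a vector $f\in V^{\otimes l}$ of degree $d$ is zero if $\sE_jf=0$ for all
$j\ge\max(0,l-2d)$. This is clear if $l\le2d$, since $\sE_0=1$. Otherwise use induction on $l$, and write
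$f=f_0\otimes v_0+f_1\otimes v_1$. By \eqref{coprod},
\begin{equation}\label{two}
\sE_jf_0=0\qquad\hbox{and}\qquad t^{1-j}\sE_{j-1}f_0+t^j\sE_jf_1=0\qquad\hbox{for $j\ge l-2d$.}
\end{equation}
Thus $\sE_jf_1=0$ for $j\ge l-2d+1=(l-1)-2(d-1)$, and so $f_1=0$ by induction. Now \eqref{two} gives
$\sE_jf_0=0$ for $j\ge(l-1)-2d$, and so $f_0=0$. This proves the claim.

Now let $f$ be as in the lemma, of degree $d$. The claim shows that $2d\ge l$. By \eqref{coprod} the
vector $f_0$ is killed by all $\sE_j$ with $j\ge1$, and if $f_0=0$ then so is $f_1$. The leading word of
$f$ is that of $f_0$ followed by $0$ if $f_0\ne0$, and that of $f_1$ followed by $1$ otherwise. The
lemma follows by induction on $l$.
\end{proof}

\begin{thm}\label{main}
For every commutative $R[F]$-algebra $S$, the map \eqref{Phi} is an isomorphism
$$S\otimes_{R[F]}T_k^a\ \cong\ B_k=\End_{Z_k}(J_k).$$
In particular, taking $S=R[F]$,
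\begin{enumerate}
\item[(a)] the subalgebra of $T_k^a$ generated by $F,X_1,\ldots,X_k$ is commutative, has the defining
relations \eqref{quad}, and is free over $R[F]$ on the $2^k$ squarefree monomials in the $X_i$;
\item[(b)] this subalgebra is its own centralizer in $T_k^a$;
\item[(c)] the center of $T_k^a$ is free over $R[F]$ with basis $E_0,E_1,\ldots,E_k$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cup_k$ be $k$ nested cups. By the zigzag relations, the map
$$g\longmapsto g^\flat=(g\otimes1^{\otimes k})\,\cup_k$$
gives bijections $\cS(k,k)\to\cS(0,2k)$ and $\End_S(V^{\otimes k})\to V^{\otimes2k}$. These commute with
$\Phi$, and the second raises degrees by $k$. By Lemmas \ref{basis} and \ref{leading}, $\Phi$ takes a
basis to vectors with distinct leading words and invertible leading coefficients. So \eqref{Phi} is
injective.

It remains to show that every $g\ne0$ in $\End_{Z_k}(J_k)$ lies in $B_k$. By \eqref{symbol}, its top
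degree part $\bar g$ commutes with all $\sE_j$. Formula \eqref{coprod} shows that if a map commutes with
all $\sE_j$ then so does its tensor product with the identity of $V$. It also gives
\begin{align*}
\sE_j(f\otimes v_1v_0)&=\sE_jf\otimes v_1v_0+\sE_{j-1}f\otimes v_1v_1,\\
\sE_j(f\otimes v_0v_1)&=\sE_jf\otimes v_0v_1+t\,\sE_{j-1}f\otimes v_1v_1.
\end{align*}
Since $q+t=0$, the map $f\mapsto f\otimes\cup$ commutes with all $\sE_j$. The vector $\bar g^\flat$ is
obtained from $1\in V^{\otimes0}$ by composing maps of these kinds. So it is killed by $\sE_j$ for all
$j\ge1$.

Now $\bar g^\flat$ is the top degree part of $g^\flat$. By Lemma \ref{ballot}, the leading word of
$g^\flat$ is a ballot word. By Lemma \ref{leading} there is $b\in B_k$ such that $b^\flat$ has the same
leading term as $g^\flat$. The operator $g-b$ commutes with $Z_k$ by \eqref{easy}, and it is zero or has
a smaller leading word. By induction, $g\in B_k$.

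Statements (a), (b) and (c) now follow from \eqref{quad} and Proposition \ref{center}.
\end{proof}

\begin{cor}
The center of $T_k^a$ is generated over $R$ by the two elements $F$ and $F_k=F+(q^2-1)E_1$ if and only
if $(q^2-1)(q^4-1)\cdots(q^{2k}-1)$ is invertible in $R$.
\end{cor}
\begin{proof}
By the Cayley-Hamilton theorem, $R[F,F_k]$ is spanned over $R[F]$ by $1,F_k,\ldots,F_k^k$. By
\eqref{divided}, the matrix which expresses these powers in the basis $E_0,\ldots,E_k$ is triangular,
with diagonal entries $(q^2-1)(q^4-1)\cdots(q^{2j}-1)$ for $0\le j\le k$.
\end{proof}

\section{Higher rank}

In this section $S=K$ is a field, and $N$, $P$ and $\hbar$ are arbitrary.

\begin{thm}\label{allN}
Suppose that $q-1$ is not invertible in the subring of $K$ generated by $q^{\pm1}$. Then
$$B_k=\End_{Z_k}(J_k).$$
This applies to $q=1$ in every characteristic, to transcendental $q$, and to complex roots of unity of
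prime power order.
\end{thm}
\begin{proof}
By Lemma \ref{graded} we may take $P=x^N$ and $\hbar=0$. The operators $X^uT_w$ then have matrix entries
in the subring generated by $q^{\pm1}$. By hypothesis this subring maps to a field with $q\mapsto1$.
Under this specialization the dimension of $B_k$ can only fall and the dimension of $\End_{Z_k}(J_k)$
can only rise. In view of \eqref{easy}, it is enough to treat $q=1$. We may also assume that $K$ is
algebraically closed.

Now $J_k=V^{\otimes k}$ with $V=K[x]/(x^N)$. The $T_i$ permute the tensor factors, and $X_i$ acts on the
$i$th factor by the regular nilpotent operator $\nu$ of multiplication by $x$. Put $G=GL(V)$,
$\fg=\End(V)$ and $M=\End(V^{\otimes k})$. The centralizer $G_\nu$ consists of the invertible polynomials
$h(\nu)$, and such an element acts on $J_k$ as $h(X_1)\cdots h(X_k)\in Z_k$. So every
$g\in\End_{Z_k}(J_k)$ is fixed by $G_\nu$.

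Orbit maps for the conjugation action of $G$ are separable. Hence $g$ is the value at $\nu$ of a
$G$-equivariant morphism from the orbit of $\nu$ to $M$. The nilpotent cone $\cN$ is normal \cite{D1},
and the complement of this orbit in $\cN$ has codimension at least $2$. So the morphism extends to
$\cN$. The ideal of $\cN$ in $K[\fg]$ has a good filtration \cite{D1}, and so does its tensor product with
$M$, which therefore has vanishing $H^1$. It follows that the morphism extends to a $G$-equivariant
polynomial map $\Psi\colon\fg\to M$.

The function $\mathrm{tr}\big(\Psi(y)\,(y_1\otimes\cdots\otimes y_k)\big)$ is an invariant of the $k+1$
matrices $y,y_1,\ldots,y_k$, and it is linear in each $y_i$. By \cite{D2}, the invariants of several
matrices are generated by the coefficients of the characteristic polynomials of monomials in those
matrices. Comparing degrees in the $y_i$, our function is a sum of terms, each of which is an invariant
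of $y$ times a product of traces of monomials which together contain every $y_i$ exactly once. Thus
$$\Psi(y)=\sum_{w,u}c_{w,u}(y)\;w\,(y^{u_1}\otimes\cdots\otimes y^{u_k}),\qquad
\hbox{with $w\in S_k$ and $c_{w,u}\in K[\fg]^G$.}$$
Setting $y=\nu$ gives $g\in B_k$.
\end{proof}

\section{Characters of the simple modules}

Let $S=K$ be an algebraically closed field. The commutative algebra $J_k$ is the product of its local
factors $J_{\mathbf i}$, where $\mathbf i=(i_1,\ldots,i_k)\in K^k$ and $X_l-i_l$ is nilpotent on
$J_{\mathbf i}$. For a finite dimensional $\tilde H_k$-module $D$, let $D_{\mathbf i}$ be the corresponding
generalized eigenspace. The function $\mathbf i\mapsto\dim D_{\mathbf i}$ is the \emph{character} of $D$.
Write $(J_{\mathbf i}:Y)$ for the multiplicity of an indecomposable $Z_k$-module $Y$ as a direct summand
of $J_{\mathbf i}$.

\begin{thm}\label{characters}
In the situation of Theorem \ref{main} or Theorem \ref{allN}, there is a bijection $Y\mapsto D_Y$ from the
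isomorphism classes of indecomposable $Z_k$-summands of $J_k$ to the isomorphism classes of simple
$B_k$-modules, such that
$$\dim\,(D_Y)_{\mathbf i}=(J_{\mathbf i}:Y)\qquad\hbox{for all $\mathbf i$.}$$
\begin{enumerate}
\item[(a)] For $P=x^2-Fx+1$ and $\hbar=0$, as the scalar $F$ runs through $K$, the $D_Y$ are all the simple
modules of the affine Temperley-Lieb algebra over $K$.
\item[(b)] Let $k\ge2$, $q=\hbar=1$ and $P=x(x+1)\cdots(x+k-1)$. Then the simple $KS_k$-modules are exactly
the $D_Y$ for which $Y$ occurs only in factors $J_{\mathbf i}$ with $i_1=0$ and $i_2\ne0$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $J_k\cong\bigoplus_YY^{\oplus m_Y}$ as a $Z_k$-module. Since $B_k$ is its endomorphism algebra,
$B_k/\mathrm{rad}\,B_k\cong\prod_YM_{m_Y}(K)$. An idempotent $\epsilon\in B_k$ acts on the simple module
$D_Y=K^{m_Y}$ with rank equal to the multiplicity of $Y$ in $\epsilon J_k$. Taking for $\epsilon$ the
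identity element of $J_{\mathbf i}$ gives the formula.

(a) The algebra $T_k^a$ is finite over $K[F]$, so $F$ acts by a scalar on each simple module. Now use
Theorem \ref{main}.

(b) The $KS_k$-modules are the $\tilde H_k$-modules killed by $X_1$. By \cite[Cor.~7.4.1]{K}, a simple
module whose eigenvalues lie in the prime ring is killed by $X_1$ exactly when every $\mathbf i$ in its
character has $i_1=0$ and $i_2\ne0$. So we need only show that every simple $KS_k$-module is a
composition factor of $J_k$.

The roots of $P$ are $0,-1,\ldots,1-k$. By \eqref{recP}, passing from $P_{l-1}$ to $P_l$ increases the
chosen root $X_l$ by $1$. Hence the character of $J_k$ has one term for each word
$u\in\{1,\ldots,k\}^k$, and the $l$th entry of this term is $1-u_l+\#\{l'<l:u_{l'}=u_l\}$.

For a composition $a=(a_1,\ldots,a_k)$ of $k$, allowing zero parts, let $M(a)$ be the module induced from
the one dimensional module of $\tilde H_{a_1}\otimes\cdots\otimes\tilde H_{a_k}$ on which the $T_i$ act by
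$1$ and the $X$'s of the $j$th factor act by $1-j,2-j,\ldots,a_j-j$. By the shuffle lemma, the words
with $a_j$ letters equal to $j$, for every $j$, give the character of $M(a)$. The characters of the simple
modules are linearly independent \cite[Thm.~5.3.1]{K}. So $J_k$ has the same composition factors as
$\bigoplus_aM(a)$.

For a partition $\lambda$ of $k$, Murphy's cell module of shape $\lambda$ is generated by a vector which is
fixed by the Young subgroup $S_\lambda$ and on which the Jucys-Murphy elements act by the contents of
$\lambda$, read along the rows \cite{Mu}. It is therefore a quotient of $M(\lambda)$. Every simple
$KS_k$-module is a composition factor of one of these cell modules.
\end{proof}

The character of a Specht module is the sum of the content sequences of its standard tableaux, and the
characters of the simple modules are linearly independent. So the multiplicities $(J_{\mathbf i}:Y)$ also
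determine the decomposition matrix of $S_k$, in every characteristic.

\end{document}
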